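\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{atheorem}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{notation}{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}

\title{Maximal curves over $\F_{p^2}$ which are not covered\\ by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p>29$ congruent to $29$ or $119$ modulo $120$, the
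icosahedral hyperelliptic curve of genus $14$ is maximal over $\F_{p^2}$
and is not covered by the Hermitian curve of degree $p+1$.
A curve with these two properties was known only for $p=11$.
We also determine the hyperelliptic curves of genus at least $34$ which are
covered by this Hermitian curve.
\end{abstract}

\section{Introduction}
Let $q$ be a power of a prime $p$. A curve of genus $g$ over $\F_{q^2}$ is
\emph{maximal} if it has $q^2+1+2gq$ rational points, the largest number
allowed by the Weil bound. The basic example is the Hermitian curve
\[
\cH_q:\ x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0 .
\]
It is the only maximal curve of genus $q(q-1)/2$ \cite{RS}, and Homma and
Kim \cite{HK} showed that the Hermitian surface is likewise determined by
its degree and its number of points. For smaller genus, Serre observed that
a curve covered by $\cH_q$ over $\F_{q^2}$ is again maximal \cite{La}. So
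the natural question is whether $\cH_q$ accounts for all maximal curves in
this way.

Giulietti and Korchm\'aros \cite{GK} gave the first negative answer, for
$q=r^3$ with $r>2$. Ma and Wang \cite{MW1} extended it to $q=r^n$ with
$r>2$ and $n\geq3$. These constructions depend on the subfield $\F_r$ and
give nothing when $q=p$. In that case Bartoli, Montanucci and Torres
\cite{BMT} proved that a maximal curve of genus $g\ge2$ with more than
$84(g-1)$ automorphisms is a quotient of $\cH_p$. Only one prime is known
for which the answer is negative \cite{BMN}.

\begin{theorem}[Beelen--Montanucci--Niemann]
There is an $\F_{11^2}$-maximal curve of genus $17$ which is not covered by
$\cH_{11}$.
\end{theorem}

We give a negative answer for a set of primes of density $1/16$, beginning
with $149$, $239$, $269$, $359$, $389$. One curve serves for all of them.

\begin{theorem}\label{main}
Let $p>29$ be a prime with $p\equiv29$ or $119 \pmod{120}$. Then the curve
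of genus $14$
\[
\cX:\ y^2=t^{30}+522\,t^{25}-10005\,t^{20}-10005\,t^{10}-522\,t^5+1
\]
is maximal over $\F_{p^2}$, and there is no nonconstant morphism
$\cH_p\to\cX$, even over $\overline{\F}_p$.
\end{theorem}

The right side is Klein's icosahedral form of degree $30$ \cite{Kl}. The
prime $29$ is a true exception: there the equation becomes $y^2=t^{30}+1$.
The same method characterizes the hyperelliptic subcovers of large genus,
with a bound which does not depend on $p$.

\begin{theorem}\label{classification}
Let $p$ be odd, and let $C$ be a hyperelliptic curve of genus at least $34$
over $\overline{\F}_p$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $C$ is covered by $\cH_p$.
\item $C$ is the quotient of the curve $y^2=t^p-t$ by a group of
automorphisms.
\item $C$ is the quotient of $\cH_p$ by a group of automorphisms.
\end{enumerate}
\end{theorem}

The earlier results on coverings which need not be Galois concern small
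degree. In \cite{BMN} the degree is forced to be $3$, and in \cite{GK,MW1}
it is less than $q$. Ma and Wang \cite[Theorem~B]{MW2} proved that a
separable covering by $\cH_q$ of a curve of genus at least two is Galois if
its degree is at most $q/3$. For $\cX$, point counting and the Hurwitz
formula leave every degree from about $p$ to about $p^2/26$.

To reach this range we extend the hyperelliptic pencil to $\PP^2$, as is
customary for smooth plane curves (see \cite{CK,GR}, and \cite{MW1} for
$\cH_q$). We then differentiate along the pencil, using that the partial
derivatives of the Hermitian form are $p$-th powers. The maximality of $\cX$
is proved in the Appendix. The remaining primes, and coverings by
$\cH_{p^n}$ with $n>1$, are not treated.

\begin{notation}
\begin{itemize}
\item $p$ is odd, $k=\overline{\F}_p$ and $d=p+1$. A covering is a
nonconstant morphism over $k$.
\item $x=(x_0,x_1,x_2)$, and the superscript $(p)$ raises each entry of a
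vector or matrix to the $p$-th power. We put $H=x^{(p)}\cdot x$ and
$\cH=\cH_p=\{H=0\}$.
\item $\cR$ is the curve $y^2=t^p-t$.
\item A vector field is a homogeneous derivation of $k[x]$. It acts on
vectors entrywise. $E=\sum x_i\,\partial/\partial x_i$ is the Euler field.
\item $i(D.D';z)$ is the intersection multiplicity of two plane curves at
$z$.
\end{itemize}
\end{notation}

\section{Plane curves}
We use the following standard facts.
\begin{enumerate}[(F1)]
\item The tangent line to $\cH$ at $z$ is $z^{(p)}\cdot x=0$, and it cuts
out $pz+z^{(p^2)}$. Every section of $\cO_\cH(j)$ is the restriction of a
form.
\item If $\sum x_i^pU_i=0$ with $\deg U_i<p$, then all $U_i=0$. An ideal of
$k[x]$ generated by two forms is saturated, so it contains $U$ if it
contains all $x_i^pU$.
\item A nonzero binary form
$\alpha t^{p+1}+\beta t^pu+\gamma tu^p+\delta u^{p+1}$ is either
$\ell^p\ell'$ with $\ell,\ell'$ linear, or equivalent to $t^pu-tu^p$ (Lang's
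theorem). In particular $y^2=t^{p+1}+1$ is a model of $\cR$.
\item Let $\Gamma$ be an irreducible plane curve of degree $c$ with
$2\le c<p$. Its Wronskian $\det(x,x',x'')$ is nonzero, and the associated
divisor has degree at most $3c(c-2)$. If a line has order $j$ on a branch,
that branch has weight at least $j-2$ in this divisor \cite[\S1]{SV}.
\end{enumerate}

The first lemma is a variant of a familiar argument on linear series of
plane curves \cite{CK,GR}.

\begin{lemma}\label{small}
Let $s\neq0$ be a rational section of $\cO_\cH(w)$, $w<d$, whose polar
divisor has degree at most $\nu$. Suppose $8\nu\le(d-w)^2$ and
$2\nu\le d^2$. Then $s=M/N$ for coprime forms $M,N$, where $c=\deg N$
satisfies $c<(d-w)/2$ and $c(d-w-c)\le\nu$.
\end{lemma}
\begin{proof}
Let $N\ne0$ be a form of least degree $c$ vanishing on the polar divisor.
Then $c(c+1)/2\le\nu$, so $c<(d-w)/2$ and $c<d$. By (F1), $sN$ is the
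restriction of a form $M$. It is coprime to $N$ by minimality. The divisor
of $N$ on $\cH$ is the sum of the polar divisor and the common zeros of $M$
and $N$. Hence $cd\le\nu+c(c+w)$ by B\'ezout's theorem.
\end{proof}

\begin{lemma}\label{lines}
Let $\vartheta$ be a vector field, not proportional to $E$, with
coefficients of degree less than $p$. If
$\det(x,\vartheta x,\vartheta^2x)=0$, then $\vartheta x$ lies in the span of
$x$ and a constant vector $o$.
\end{lemma}
\begin{proof}
Let $z$ be a general point, $z'$ the value of $\vartheta x$ at $z$, and
$\ell=0$ the line through $z$ and $z'$. We have
$\vartheta^2x=\alpha\vartheta x+\beta x$ with $\alpha,\beta$ regular at $z$.
Thus $\phi=\vartheta\ell$ satisfies $\vartheta\phi=\alpha\phi+\beta\ell$.
On the line $z+tz'$, this and Euler's identity give $d\phi/dt=\psi\phi$
with $\psi$ regular at $t=0$. Since $\phi$ vanishes at $t=0$ and has degree
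less than $p$, it vanishes on the line.

So there are infinitely many invariant lines. Divide $x\times\vartheta x$ by
the greatest common divisor of its entries. The result has finitely many
zeros, and two general invariant lines meet at one of them. Hence
infinitely many pass through one point $o$, and $\det(x,\vartheta x,o)=0$.
\end{proof}

\begin{lemma}\label{conics}
Let $C$ be a hyperelliptic curve of genus at least $14$ with
$k(\lambda)\subset k(C)\subset k(\cH)$ and $[k(C):k(\lambda)]=2$. Suppose
$\lambda=A/B$ for coprime forms $A,B$, and that the general member of their
pencil is a union of lines and conics. Then $\cR$ covers $C$.
\end{lemma}
\begin{proof}
Note that $p\geq7$. By Bertini's theorem, $\lambda$ is a rational function
of the parameter $\lambda_0$ of an irreducible pencil of lines or conics.
Replacing $k(C)$ by $k(C)(\lambda_0)$, we may assume $\lambda=\lambda_0$.
Each of the members over the branch points of $C$ cuts out on $\cH$ an even
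divisor, apart from the base divisor. There are at least $30$ such members.

(Step 1) Consider a pencil of lines through $o$. Since $\lambda$ has even
degree, $o\notin\cH$. By (F1) the branch members are tangents at
$\F_{p^2}$-points, so $o$ is an $\F_{p^2}$-point. Using $PGU(3,p)$ we may
take $o=(0,0,1)$ and $\lambda=x_0/x_1$. Then $k(\cH)/k(\lambda)$ is cyclic,
and its only quadratic subextension is $y^2=\lambda^{p+1}+1$.

(Step 2) Consider a pencil of conics. Write $H=\langle x^{(p)},x\rangle$
with a symmetric bilinear form defined over $\F_p$. Write a smooth branch
member as $\langle x,Qx\rangle=0$ with $Q$ self-adjoint. By (F1) it meets
$\cH$ with multiplicity at most $2$ everywhere, so it touches $\cH$ in at
least $p-1>4$ points. At these points $Qx$ is proportional to $x^{(p)}$,
whence $\langle x,QQ^{(p)}Qx\rangle=0$. Therefore $Q^{(p)}Q$ is scalar.

Scale one such $Q$ so that $Q^{(p)}Q=I$. By Lang's theorem there is an
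invertible $\gamma$ with $\gamma^{(p)}=Q\gamma$. After the substitution
$x\mapsto\gamma x$, this conic is $\langle x,x\rangle$ and
$H=\langle x^{(p)},x\rangle$, for a new symmetric form over $\F_p$.

Write the other members as $I+\tau K$. For at least three values of $\tau$,
$(I+\tau K)^{-1}$ lies in the span of $I$ and $K^{(p)}$. Hence $K$ satisfies
a quadratic equation. After subtracting a scalar, it has rank one. Then $K$
and $K^{(p)}$ are rank one elements of the same pencil, so they are
proportional. Thus the pencil is spanned by $\langle x,x\rangle$ and
$\langle n,x\rangle^2$ with $n\in\F_p^3$. We work in the affine plane
$\langle n,x\rangle=1$.

If $\langle n,n\rangle=0$, there are coordinates with $\lambda=u^2-2s$ and
$\cH:\ u^{p+1}=s^p+s$. Then $(u^p-u)^2=\lambda^p+\lambda$. The degree of
$\lambda$ is $2p$, so this is the only quadratic subextension, and
$C\cong\cR$.

If $\langle n,n\rangle\ne0$, there are coordinates with $\lambda=us$ in
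which $\cH$ is
\[
u^{p+1}+s^{p+1}+1=0\qquad\mbox{or}\qquad u^ps+us^p+1=0 .
\]
Put $(r,\epsilon)=(p+1,0)$ or $(p-1,1)$ respectively. The extension
$k(\cH)/k(\lambda)$ is dihedral of degree $2r$. Its three quadratic
subextensions are generated by the elements $u^{r/2}\pm s^{r/2}$ and by
their product. The squares of these are
$\lambda^{-\epsilon}(-1\pm2\lambda^{d/2})$ and
$\lambda^{-2\epsilon}(1-4\lambda^d)$. The last gives $\cR$, and the first
two are covered by $\cR$ through $\lambda=t^2$.
\end{proof}

\section{The pencil of a covering}
\begin{setup}\label{setup1}
Let $C:\ y^2=P(a,b)$, where $P$ is a squarefree binary form of degree
$2g+2$ and $g\geq14$. Put $h=g-1$. Let $f:\cH\to C$ be a covering. Since
$\cH$ is defined over $\F_p$, we may remove a power of Frobenius and assume
that $f$ is separable. Put $\lambda=f^*(a/b)$.
\end{setup}

The Hurwitz formula gives $h\deg\lambda\le d(d-3)$. By Lemma~\ref{small},
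$\lambda=A/B$ with coprime forms of degree $e<d/2$, and
\begin{equation}\label{ebound}
e(d-e)\le\deg\lambda<d^2/h,\qquad\mbox{whence}\qquad p\geq(h-2)e\geq11e .
\end{equation}
Let $Z$ be the base divisor of the pencil on $\cH$, so $\deg Z\le e^2$. We
call an irreducible curve \emph{horizontal} if $A/B$ is not constant on it.

The section $B^{g+1}f^*(y/b^{g+1})$ has square $P(A,B)$, so it is regular.
Hence there are forms $Y$ and $G$ with
\begin{equation}\label{YG}
Y^2-GH=P(A,B),\qquad \deg Y=(h+2)e,\qquad H\nmid Y .
\end{equation}
Here $G\neq0$, because $\PP^2$ does not dominate $C$.

Define the vector field $\xi$ by $\xi U=\det(\nabla A,\nabla B,\nabla U)$.
It kills $A$, $B$ and all $p$-th powers, and it raises degrees by $2e-3$. On
$\cH$ we have $x\times dx=x^{(p)}\omega$, where $\omega$ trivializes
$K_\cH(3-d)$. Consequently $e(A\,dB-B\,dA)=(\xi H)\omega$.

The differentials $U(a,b)(a\,db-b\,da)/y$ with $\deg U=h$ make up the
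canonical series of $C$. Pulling them back, we find that
\[
W=\xi H/Y
\]
is a nonzero rational section of $\cO_\cH(w)$, where $w=d-3-he$, and that
\begin{equation}\label{divW}
\operatorname{div}W=\mathrm{Diff}(f)-hZ .
\end{equation}

\begin{lemma}\label{regular}
$W$ is the restriction of a form.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{small} with $\nu=he^2$. It gives $W=M/N$, and $c=\deg N$
satisfies $c(he+3-c)\le he^2$ and $2c<he+3$. As $h\geq13$, this forces
$c<1.1e$. With $m=\deg M$ we have $p-m=he+2-c>11e$.

Suppose $N$ has an irreducible factor $N_1$, of degree $c_1$. Outside $Z$,
the form $M$ lies locally in the ideal $(N_1,H)$. So B\'ezout's theorem
gives
\begin{equation}\label{contact}
\sum_{z\in Z}i(N_1.\cH;z)\geq c_1(d-m)>11ec_1 .
\end{equation}

(Step 1) Suppose $c_1\geq2$. On a branch of $N_1$ centered at $z\in Z$, the
tangent line of $\cH$ has order at most $c_1<p$. So $H$ has the same order
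there. There are at most $c_1e$ such branches. By (F4), the left side of
(\ref{contact}) is at most $3c_1^2+2c_1e$, a contradiction.

(Step 2) Thus $N_1=\ell$ is a line. It contains at most $e$ points of $Z$,
so by (\ref{contact}) it is tangent to $\cH$ at some $z\in Z$. Parametrize
$\ell$ by $z+tz'$, and write $\bar U(t)=U(z+tz')$ for a form $U$. Then
$\bar H=t^p(\alpha+\beta t)\ne0$. Normalize $\ell=z^{(p)}\cdot x$ and choose
$z''$ with $\ell(z'')=1$. Near $z$ the curve $\cH$ is
\[
x(t)=z+tz'+\varepsilon(t)z'',\qquad
\varepsilon=\ell(x(t))=-\bar H+O(t^{2p}) .
\]
If $\bar U\ne0$ and $\deg U<p$, it follows that
\begin{equation}\label{relative}
U(x(t))=\bar U\cdot\bigl(1+O(t^{\,p-\deg U})\bigr).
\end{equation}
In particular $W$ has a pole of order at least $p-m=he+2-c$ at $z$.

Suppose $\ell$ is not horizontal, say $\ell\mid A$. Then $\ord_zB\le e$ and
$\ord_z\lambda\geq p-e\geq10e$. So $f$ has ramification index at least $5e$
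at $z$. By (\ref{divW}), the pole of $W$ has order at most $he-5e+1$. This
is a contradiction.

(Step 3) So $\ell$ is horizontal. Then $\overline{\xi\ell}$ is a nonzero
multiple of the Wronskian of $\bar A$ and $\bar B$. It is a nonzero
polynomial of degree at most $2e-2$, and
$(\xi H)(x(t))=\overline{\xi\ell}+O(t^p)$.

Write $N=\ell^jN_2$ with $\ell\nmid N_2$. On $\cH$ we have
$M^2P(A,B)=N^2(\xi H)^2$. Apply (\ref{relative}) to $M$, to $N_2$ and to
the $2g+2$ members of the pencil dividing $P(A,B)$. This shows that
\[
U_1=\bar M^2P(\bar A,\bar B),\qquad
U_2=\bigl(\bar H^j\,\bar N_2\;\overline{\xi\ell}\,\bigr)^2
\]
satisfy $U_1=U_2(1+O(t^{9e}))$. Now $\deg U_1\le2p+2c+4e-4<2p+7e$, whereas
$t^{2pj}$ divides $U_2$. Hence $j=1$, and $\deg U_2$ obeys the same bound.
The difference $U_1-U_2$ is divisible by $t^{2p+9e}$, so it is zero. Thus
$P(\bar A,\bar B)$ is a square and the line $\ell$ covers $C$, which is
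absurd.
\end{proof}

Regard $W$ as a form, and write $\xi H=WY+TH$. Applying $\xi$ to (\ref{YG})
gives $Y(2\xi Y-WG)=H(\xi G+TG)$. Hence there is a form $V$ with
\begin{equation}\label{lax}
\xi H=WY+TH,\qquad 2\xi Y=WG+VH,\qquad \xi G=VY-TG ,
\end{equation}
where $\deg T=2e-3$ and $\deg V=4e-6-w$. These equations have the shape of
the Lax equations in Mumford's description of hyperelliptic Jacobians
\cite{Mu}.

\begin{lemma}\label{smallw}
If $w\le(h-6)e$, the general member of the pencil is a union of lines and
conics.
\end{lemma}
\begin{proof}
For a linear form $\ell$ put
\[
Y_\ell=\frac{\xi\ell-T\ell}{W},\qquad
G_\ell=\frac{2\xi Y_\ell-V\ell}{W},\qquad
L_\ell=\xi G_\ell+TG_\ell-VY_\ell .
\]
Since $H=\sum x_i^p\,x_i$ and $\xi$ kills $x_i^p$, the equations (\ref{lax})
give $\sum x_i^pL_{x_i}=0$. Each $W^4L_{x_i}$ is a form of degree
$2w+6e-8<w+he+2=p$. By (F2), $L_\ell=0$ for every $\ell$.

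Consider the quadratic form $Q(\ell)=Y_\ell^2-\ell G_\ell$ in $\ell$. A
direct computation gives $\xi Q(\ell)=-\ell L_\ell=0$.

Let $\Gamma$ be a component of a general member, and suppose it is not a
line. Let $\tilde\Gamma\subset\mathbb A^3$ be a curve above $\Gamma$ on
which $A$ and $B$ take general constant values. It is separable over
$\Gamma$, and $\xi$ induces a nonzero derivation of $k(\tilde\Gamma)$. So
the coefficients of $Q$ are $p$-th powers in $k(\tilde\Gamma)$.

By (F4), the functionals $\ell\mapsto\ell,\ Y_\ell,\ G_\ell$ are independent
over this field. Hence $Q$ is nondegenerate, and its dual form vanishes at
the first functional, that is, at $x$. The coefficients of the dual form are
again $p$-th powers. Evaluating them at a general point, we get a conic
which meets $\Gamma$ there with multiplicity at least $p>2e$. Therefore
$\Gamma$ is that conic.
\end{proof}

\section{A characterization of hyperelliptic subcovers}
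\begin{setup}\label{setup2}
Keep Setup~\ref{setup1}, and assume that the general member of the pencil is
not a union of lines and conics.
\end{setup}

Then $e\geq3$, and $w>(h-6)e\geq7e$ by Lemma~\ref{smallw}. It follows that
$V=0$ and
\begin{equation}\label{sizes}
d>20e,\qquad \deg G<10e,\qquad 15e\le\deg Y<p .
\end{equation}
Put $v=\xi-TE$ and $u_j=v^jx$. The entries of $u_1$ have degree $2e-2$.
Since $EH=H$, the equations (\ref{lax}) give
\begin{equation}\label{vH}
x^{(p)}\cdot u_1=vH=WY,\qquad vY\in(Y,G),\qquad vG\in(G).
\end{equation}

\begin{lemma}\label{kappa}
\begin{enumerate}[{\rm (i)}]
\item No linear form divides $WY$ with multiplicity $2e-1$ or more.
\item There is a vector field $\kappa$, not proportional to $E$, with
coprime coefficients of degree less than $4e$, such that $\kappa u_1=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $\ell^{2e-1}\mid WY$, and complete $\ell$ to a basis
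$\ell,s_0,s_1$ of linear forms. Then $WY=s_0^pU_0+s_1^pU_1+\ell^pU_2$, where
the $U_i$ are the coordinates of $u_1$ in some constant basis. Expanding in
powers of $\ell$ gives $U_0=U_1=0$. So $u_1$ is a multiple of a constant
vector $o$. As $e<p$ and $v(A/B)=0$, the members of the pencil are unions of
lines through $o$. This contradicts Setup~\ref{setup2}.

(ii) Differentiating (\ref{vH}) gives
$x^{(p)}\cdot\partial u_1/\partial x_j\in(W,Y)$. By Cramer's rule and (F2),
the Jacobian determinant of $u_1$ lies in $(W,Y)$. Its degree $6e-9$ is less
than $w$ and $\deg Y$, so it is zero. Take for $\kappa$ a primitive kernel
vector formed from minors. It is not proportional to $E$, since
$Eu_1=(2e-2)u_1\neq0$.
\end{proof}

Now put
\[
\Psi=Y^2/G,\qquad \Pi=P(A,B)/G .
\]
Both are homogeneous of degree $d$. We have $\Psi-\Pi=H$, and $v\Pi=0$ by
(\ref{lax}). The second derivatives of $H$ vanish, so $\Psi$ and $\Pi$
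\emph{have the same Hessian matrix} $\Theta$.

Since $d\equiv1\pmod p$, we have $\Theta x=0$. So the adjugate of
$\Theta/\Pi$ is $\sigma\cdot(x_ix_j)$, where $\sigma$ is a homogeneous
rational function of degree $-6$. We treat the cases $\sigma=0$ and
$\sigma\ne0$ in turn.

\begin{lemma}\label{sigmazero}
If $\sigma=0$, then $\cR$ covers $C$.
\end{lemma}
\begin{proof}
(Step 1) We show that $\Theta o=0$ for some constant vector $o\neq0$. We may
assume that $\Theta$ has rank one. Applying $\kappa$ to
$\nabla\Pi\cdot u_1=0$ gives $\Theta(\kappa x,vx)=0$. Hence
$\Theta\,\vartheta x=0$ for $\vartheta=v$ or $\vartheta=\kappa$.

Differentiating $\Theta(\vartheta x,\vartheta x)=0$ shows that the tensor of
third derivatives satisfies $\Psi'''(\vartheta x,\vartheta x,\cdot)=0$.
Applying $\vartheta$ to $\Theta\,\vartheta x=0$ then gives
$\Theta\,\vartheta^2x=0$. The kernel of $\Theta$ has dimension two, so
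$\det(x,\vartheta x,\vartheta^2x)=0$. Lemma~\ref{lines} provides $o$.

(Step 2) Choose linear coordinates $s_0,s_1,t$ with $o=(0,0,1)$. All
derivatives of $\partial\Psi/\partial t$ vanish, so it is a $p$-th power.
Its poles have order at most $\deg G+1<p$, so it has none. Thus it equals
$\ell^p$, with $\ell$ linear or zero.

Suppose $\ell\neq0$. Then $\ell$ is the only possible multiple component of
the zero divisor of $\Psi$, and the simple components divide $G$. Hence
$\ord_\ell\Psi\geq d-\deg G>10e$. So $\ord_\ell Y>5e$, contrary to
Lemma~\ref{kappa}\,(i).

Thus $\partial\Psi/\partial t=0$. By (\ref{sizes}) and
Lemma~\ref{kappa}\,(i), every factor of $Y$ has multiplicity less than
$p/2$. So every component of $\operatorname{div}\Psi$ has degree less than
$p$ and multiplicity prime to $p$. It follows that each component is free of
$t$, and $\Psi\in k(s_0,s_1)$.

(Step 3) Give $s_0,s_1$ general values. Then $A/B$ is a nonconstant function
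of $t$ by Setup~\ref{setup2}, and $\Psi$ is a nonzero constant. We have
\[
P(A,B)=Y^2\,(1-H/\Psi),
\]
and $1-H/\Psi$ is a linear combination of $t^{p+1},t^p,t,1$. So the curve
$y^2=1-H/\Psi$ covers $C$. It cannot be rational, so it is $\cR$ by (F3).
\end{proof}

\begin{lemma}\label{count}
If $\sigma\neq0$, then $g\le33$, and $G$ has a horizontal component which
does not divide all the coefficients of $\xi$.
\end{lemma}
\begin{proof}
Let $S\to\PP^2$ be the minimal resolution of the base points of the pencil,
and $F$ the class of a fiber. For a prime divisor $D$ on $S$ put
$|D|=D\cdot F$. This is positive if $D$ is horizontal, and zero otherwise.
For a homogeneous rational function $U\ne0$ we have
$\sum_D|D|\ord_DU=e\deg U$.

Let $k_D$ be the coefficient of $D$ in $K_{S/\PP^2}$, and let $e_i$ be the
multiplicities of the base points, including infinitely near ones. Then
$\sum k_D|D|=\sum e_i\le\sum e_i^2=e^2$.

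If $D$ is exceptional, each $\partial/\partial x_i$ lowers $\ord_D$ by at
most $k_D$. Indeed, take local coordinates $(t,u)$ with $D=\{t=0\}$, and
affine coordinates $(X_1,X_2)$ centered at the base point. Then
\[
\partial_{X_1}=J^{-1}\bigl((\partial_uX_2)\,\partial_t-(\partial_tX_2)\,\partial_u\bigr),
\]
where the Jacobian $J$ has order $k_D$ and $t$ divides $\partial_uX_2$. The
same holds for $X_2$, and Euler's identity handles the third derivative.

Put $\rho=\Pi/\Psi=P(A,B)/Y^2$. Let $n_D\geq0$ be the order of its pole along
$D$, and put $\nu=\sum n_D|D|$. By (\ref{YG}), $Y$ and $G$ have no common
horizontal component. Locally $\sigma$ is a unit times a $2\times2$ minor of
$\Theta/\Pi$. We estimate it along each horizontal $D$.
\begin{itemize}
\item If $D$ is exceptional, compute $\Theta$ from $\Pi$ when $n_D=0$ and
from $\Psi$ otherwise. This gives $\ord_D\sigma\geq2n_D-4k_D$.
\item If $D$ is a component of $Y$ of multiplicity $j$, then $\Pi$ is a unit
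and $n_D=2j$. The Hessian of $\Psi$ has order at least $2j-2$, and its term
of that order has rank at most one. So $\ord_D\sigma\geq4j-3\geq n_D/2$.
\item If $D$ is a component of $G$, then $n_D=0$. The matrix $\Theta/\Pi$
has at most a double pole, whose coefficient has rank at most one. So
$\ord_D\sigma\geq-3$.
\item In all other cases $n_D=0$ and $\ord_D\sigma\geq0$.
\end{itemize}
Let $\mu$ be the sum of $|D|$ over the distinct horizontal components of
$G$. Adding the estimates gives
\[
-6e\geq\nu/2-4e^2-3\mu .
\]
On the other hand, $1-\rho=GH/Y^2$ has the same poles as $\rho$, and it
vanishes on $\cH$ and on these components. So
$\nu\geq\deg\lambda+\mu\geq e(d-e)+\mu$.

Let $\gamma_1$ be the total degree of these components. Then
$\mu\le e\gamma_1$, and we obtain
\[
d<9e+5\gamma_1 .
\]
By (\ref{sizes}), $\gamma_1>2e$, which exceeds the degree of the
coefficients of $\xi$. Moreover $(2g+2)e=d+\deg G<9e+6\deg G<69e$.
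\end{proof}

The remaining case leads to polynomials which are lacunary in the sense of
R\'edei \cite{Re}.

\begin{definition}\label{lac}
The form $P$ is \emph{lacunary} if there are coprime $a,b\in k[t]$, with
$r=\max(\deg a,\deg b)$ satisfying $1\le r<p/4$, such that
\[
P(a,b)=R_0+t^pR_1,\qquad \deg R_0,\ \deg R_1\le4r .
\]
\end{definition}

\begin{lemma}\label{sigmanonzero}
If $\sigma\neq0$, then $P$ is lacunary.
\end{lemma}
\begin{proof}
Let $G_1$ be the component given by Lemma~\ref{count}. It covers $C$ by
(\ref{YG}), so it is not a line. Since $vG\in(G)$ and $\deg G<p$, the field
$v$ is tangent to $G_1$.

If $\xi x$ were proportional to $x$ on $G_1$, then $\xi A=0$ would force
$\xi$ to vanish there. So $x$ and $u_1$ are independent along $G_1$. By
(F4), so are $x,u_1,u_2$.

(Step 1) The fields $E,v,\kappa$ are independent along $G_1$. Otherwise
$\kappa=\alpha E+\beta v$ there, with $(\alpha,\beta)\neq(0,0)$. Then
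$0=\kappa u_1=(2e-2)\alpha u_1+\beta u_2$, a contradiction.

We may therefore write $[\kappa,v]=\alpha\kappa+\beta v+\epsilon E$, with
coefficients regular at the generic point of $G_1$. From $\kappa u_1=0$ we
get
\begin{equation}\label{triangular}
\kappa u_2\equiv\beta u_2\pmod{u_1},\qquad
\kappa u_3\equiv2\beta u_3\pmod{u_1,u_2}.
\end{equation}

(Step 2) Put $\Delta=\det(u_1,u_2,u_3)$. By (\ref{vH}),
$x^{(p)}\cdot u_j=v^{j-1}(WY)$ lies in $(Y,G)$ for all $j\geq1$. By (F2),
$\Delta\in(Y,G)$. Since $\deg\Delta=12e-15<\deg Y$, the form $G$ divides
$\Delta$.

By (\ref{triangular}), $\kappa\Delta=3\beta\Delta$. Suppose $\Delta\neq0$.
As $\deg\Delta<p$, the field $\kappa$ is then tangent to $G_1$. So are $E$
and $v$, which contradicts Step~1. Hence $\Delta=0$.

Consequently each of $E,v,\kappa$ sends $u_1\times u_2$ to a multiple of
itself. The ratios of its entries are therefore $p$-th powers. They have
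degree less than $p$, so they are constants. Thus $n\cdot u_1=0$ for a
constant vector $n\neq0$, that is, $T=\xi(n\cdot x)/(n\cdot x)$.

(Step 3) Choose linear coordinates $s_0,s_1,t$ in which the point $o$ with
$o^{(p)}=n$ is $(0,0,1)$. Let $r$ be the larger of the $t$-degrees of $A$
and $B$. Then $1\le r\le e$ by Setup~\ref{setup2}.

The field $\xi$ raises $t$-degrees by at most $2r-1$. So $\deg_tT\le2r-1$
and $\deg_tu_1\le2r$. In $WY=x^{(p)}\cdot u_1$, the coordinate $t^p$ of
$x^{(p)}$ is multiplied by $n\cdot u_1=0$. Hence $\deg_tY\le2r$. From
$WG=2\xi Y$ we get $\deg_tG\le4r-1$.

Finally $H$ is a combination of $t^{p+1},t^p,t,1$ over $k[s_0,s_1]$. Giving
$s_0,s_1$ general values in $P(A,B)=Y^2-GH$ proves the lemma.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $C:\ y^2=P(a,b)$ have genus $g\geq14$ and be covered by $\cH$. Then $P$
is lacunary. If $g\geq34$, then $\cR$ covers $C$.
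\end{proposition}
\begin{proof}
By Lemmas \ref{conics}, \ref{sigmazero}, \ref{count} and
\ref{sigmanonzero}, either $\cR$ covers $C$, or $g\le33$ and $P$ is
lacunary.

Suppose $\cR$ covers $C$. We may assume that the covering is separable, of
degree $r$. Then $(2g-2)r\le p-3$. Ratios of regular differentials pull back
to ratios of regular differentials. So the covering lies over a rational
function $\lambda=a(t)/b(t)$ of degree $r$, and
\begin{equation}\label{roq}
P(a,b)=(t^p-t)\,U^2,\qquad U\in k[t].
\end{equation}
Here $2\deg U\le(2g+2)r-p\le4r-3$. So $P$ is lacunary, with $R_0=-tU^2$ and
$R_1=U^2$.
\end{proof}

\section{Lacunary forms}
Let $P$ be a squarefree binary form of degree $N=2g+2\geq30$, and assume
$p\nmid N(N-1)$. The second derivatives $P_{aa},P_{ab},P_{bb}$ have no common
zero. So their bundle of syzygies on $\PP^1$ is
$\cO(-\mu_1)\oplus\cO(-\mu_2)$, with $\mu_1\le\mu_2$ and $\mu_1+\mu_2=2g$.
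We write $\Wr$ for the Wronskian in $t$.

\begin{lemma}\label{syzygy}
Suppose $P$ is lacunary, with data $a,b,R_0,R_1$. Then $\mu_1\le9$, and
$\Wr(R_0,R_1)\ne0$. Moreover, for every homogeneous function $F$ of degree
$N$,
\[
\Wr(F(a,b),R_0,R_1)=c_0F_{aa}(a,b)+c_1F_{ab}(a,b)+c_2F_{bb}(a,b),
\]
where $(c_0,c_1,c_2)$ is a nonzero multiple of the pullback of the syzygy of
degree $\mu_1$.
\end{lemma}
\begin{proof}
The polynomial $P(a,b)$ has degree at least $(N-1)r$, and its roots have
multiplicity at most $r$. So $R_1\neq0$, and $R_0/R_1$ is not constant.
Since $4r<p$, it follows that $\Wr(R_0,R_1)\neq0$.

By the chain rule and Euler's identity, $F(a,b)$ and its first two
derivatives in $t$ are combinations of $F_{aa},F_{ab},F_{bb}$. This gives
the displayed formula with $c_i\in k[t]$ and $\deg c_i<10r$. The $c_i$ are
not all zero, because
\[
c_0b^2-c_1ab+c_2a^2=\Wr(R_0,R_1)\,(a'b-ab')^2 .
\]
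For $F=P$ the left side of the formula vanishes, as $t^p$ has derivative
zero. So $(c_0,c_1,c_2)$ is a syzygy of degree less than $10r$ on the
$t$-line. There the syzygy bundle is $\cO(-\mu_1r)\oplus\cO(-\mu_2r)$, and
$\mu_2\geq g\geq14$. The assertions follow.
\end{proof}

\begin{proof}[Last Step of the Proof of Theorem~\ref{main}]
Maximality is Theorem~A of the Appendix. Let $P$ be Klein's form of degree
$30$, and $\cG\subset SL_2(k)$ the binary icosahedral group fixing it.
Suppose $\cH$ covers $\cX$. As $p\nmid30\cdot29$,
Proposition~\ref{dichotomy} and Lemma~\ref{syzygy} give $\mu_1\le9<\mu_2$.

So the syzygy of degree $\mu_1$ is unique up to a scalar. Since $\cG$ is
perfect, this syzygy is $\cG$-invariant. It lies in $S^{\mu_1}\otimes S^2$,
where $S^j$ denotes the space of binary forms of degree $j$. Because
$p\nmid120$, we may count invariants in characteristic zero. There this
space is a sum of spaces $S^j$ with $j\in\{\mu_1-2,\mu_1,\mu_1+2\}$.

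The group $\cG$ has no invariants of degree $1,\dots,11$. Hence $\mu_1=2$,
and the syzygy is the invariant corresponding to $S^0$. It reads
\[
0=a^2P_{aa}+2abP_{ab}+b^2P_{bb}=30\cdot29\,P ,
\]
which is false.
\end{proof}

\begin{proof}[Last Step of the Proof of Theorem~\ref{classification}]
Over $k$, the curve $\cH$ is isomorphic to $z^{p+1}=t^p-t$, which covers
$\cR$. So (ii) and (iii) each imply (i).

Assume (i). By Proposition~\ref{dichotomy} we have (\ref{roq}), with
$\lambda=a/b$ of degree $r$ and $(2g-2)r\le p-3$. We claim that
$k(t)/k(\lambda)$ is Galois. We may assume $r\geq2$. Then $N<p$, so
Lemma~\ref{syzygy} applies.

Take $F=b^N\psi(a/b)$ in that lemma. It shows that
$\psi\mapsto\Wr(b^N\psi,R_0,R_1)$ is proportional to a second order
differential operator in $\lambda$ with coefficients in $k(\lambda)$. This
operator has the independent solutions $R_0/b^N$ and $R_1/b^N$, whose ratio
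is $-t$.

Let $t'$ be a conjugate of $t$ over $k(\lambda)$. It is also a ratio of two
solutions. Hence $t'$ is a fractional linear function of $t$ whose
coefficients are $p$-th powers in $k(t,t')$. Evaluate these coefficients at
a general point. The resulting curve of bidegree $(1,1)$ meets the image of
$(t,t')$ in $\PP^1\times\PP^1$ with multiplicity at least $p>2r$. So the two
curves coincide, and $t'\in k(t)$. This proves the claim.

By (\ref{roq}), the Galois group preserves the branch set $\PP^1(\F_p)$ of
$\cR$. So it lies in $PGL_2(\F_p)$, and its elements lift to $\cR$ and to
$z^{p+1}=t^p-t$. Therefore $k(\cR)$ and $k(\cH)$ are Galois over
$k(\lambda)$, and hence over $k(C)$.
\end{proof}

\section*{Appendix}
M\"uller and Pink \cite{MP} showed that the Jacobian of $\cX$ has complex
multiplication in characteristic zero, so one expects many primes at which
$\cX$ is maximal. We find them by computing root numbers, as Rohrlich
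\cite{Ro} does for elliptic curves.

We use the following facts \cite{De,Ta}. Let $\rho$ be an irreducible
symplectic Artin representation of $\F_p(u)$ which comes from a
geometrically connected tame covering. Then $L(\rho,T)$ is a polynomial of
degree
\[
m=-2\dim\rho+\sum_v\deg v\cdot(\dim\rho-\dim\rho^{I_v}),
\]
where $I_v$ is the inertia group, and
$L(\rho,T)=w(\rho)\,(\sqrt p\,T)^mL(\rho,1/pT)$. The sign $w(\rho)$ is the
product of the local root numbers. These are additive, are independent of
the additive character, and equal $1$ for unramified symplectic
representations.

\begin{atheorem}
If $p\equiv29$ or $119\pmod{120}$, the zeta function of $\cX$ over
$\F_{p^2}$ is
\[
\frac{(1+pT)^{28}}{(1-T)(1-p^2T)} .
\]
In particular $\cX$ has $p^2+1+28p$ points over $\F_{p^2}$.
\end{atheorem}
\begin{proof}
(Step 1) Klein's group $\cG$ lies in $SU(2)$, has entries in
$\mathbb Z[\zeta_5,1/5]$, and contains
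$U=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ \cite{Kl}. It
reduces faithfully modulo $p$. Its orbits on $\PP^1$ have lengths $12$,
$20$, $30$ and $60$, so $P$ remains squarefree. It acts on $y^2=P(a,b)$
through $(a,b)$, and $-1$ acts as the hyperelliptic involution.

On $SU(2)$, complex conjugation is conjugation by $U$. As
$p\equiv-1\pmod5$, the $p$-th power map acts on $\cG$ in the same way. Let
$\pi$ be the Frobenius endomorphism of $\cX$ over $\F_p$. Then
$\pi'=U^{-1}\pi$ commutes with $\cG$. It is the Frobenius of a twist $\cX'$
on which $\cG$ acts over $\F_p$. On $H^1$ we have $\pi'^2=-\pi^2$. So it
suffices to show that the zeta function of $\cX'$ over $\F_p$ has numerator
$(1-pT^2)^{14}$.

(Step 2) The covering $\cX'\to\cX'/\cG=\PP^1$ has three branch points, with
inertia groups of orders $4$, $3$, $5$. These points are rational because
the orders differ. Since $\cX'/\{\pm1\}$ has genus zero, the numerator is
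$\prod L(\rho,T)^{\dim\rho}$, taken over the irreducible $\rho$ with
$\rho(-1)=-1$.

These representations have dimensions $2,2,4,6$ and are symplectic. The
dimensions of their invariants under the three inertia groups are
$(0,0,0)$, $(0,0,0)$, $(0,2,0)$, $(0,2,2)$. Hence each $L(\rho,T)$ has
degree $2$. By the functional equation, it equals $1-pT^2$ if $w(\rho)=-1$.

(Step 3) Consider a branch point, with inertia group $I$ of order $r$. We
show that $\rho/\rho^I$ is a sum of two-dimensional representations of the
decomposition group, each with root number $-1$.

Suppose $r=4$ and $p\equiv5\pmod8$. The decomposition group centralizes
$I$, so it equals $I$. The summands are $\chi\oplus\chi^{-1}$ with $\chi$ of
order $4$ on $\F_p^*$. The root number of each is
$\chi(-1)=(-1)^{(p-1)/4}=-1$.

In all other cases $2r$ divides $p+1$. A Frobenius element inverts $I$, so
its square is $-1$. The summands are then induced from tamely ramified
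characters $\chi$ of the unramified quadratic extension, of order $r$ on
$\F_{p^2}^*$, and they have determinant $1$. The last condition says that
$\chi$ is trivial on $\F_p^*$ and equals $-1$ on a uniformizer of the base
field. With $\psi$ a nontrivial additive character of $\F_p$, the root
number is
\[
-\frac1p\sum_{z\in\F_{p^2}^*}\chi^{-1}(z)\,\psi(\operatorname{Tr}z)
=-\chi^{-1}(\delta),
\]
where $\delta\neq0$ has trace zero. The equality follows by summing over the
cosets of $\F_p^*$. We may take for $\delta$ the $\frac{p+1}2$-th power of a
generator of $\F_{p^2}^*$, so $\chi(\delta)=1$.

By the degree formula, the total number of summands at the three branch
points is $\dim\rho+1$. This is odd, so $w(\rho)=-1$.
\end{proof}

\end{document}
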